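\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\title{\bf A Krylov-Bogoliubov theorem for functional McKean-Vlasov SDEs and nonlinear Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\def\R{\mathbb R}\def\E{\mathbb E}\def\W{\mathbb W}
\def\C{\mathscr C}\def\PP{\mathscr P}\def\L{\mathscr L}\def\M{\mathcal M}
\def\d{\mathrm d}\def\e{\mathrm e}
\maketitle

\begin{abstract}
We prove that a functional McKean-Vlasov SDE has an invariant probability measure as soon as its solutions return to a fixed moment ball, uniformly over bounded sets of initial laws. The coefficients need only satisfy the usual well-posedness hypotheses. More generally, a Wasserstein ball which is eventually mapped into a smaller concentric ball contains an invariant measure, and two stable invariant measures in such a ball force a third one. These results follow from a fixed point theorem for nonlinear Markov semigroups on Polish spaces. We also show that the statement is false without uniformity, even in dimension one with additive noise.
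\end{abstract}

\section{Introduction and main results}

For a Feller process, existence of an invariant probability measure (IPM) is a matter of a priori bounds. Once the time averages of the laws of a solution are tight, the Krylov-Bogoliubov theorem provides an IPM, however the bound was obtained; see \cite{ESV} for equations with delay. The proof relies on the linear evolution of the laws. For a McKean-Vlasov SDE this evolution is nonlinear and, as Bao, Scheutzow and Yuan \cite{BSY} point out, the argument is not available. This paper answers the question of whether bounds on the solutions nevertheless produce an IPM.

We first recall how IPMs of such equations have been constructed. Under a monotonicity condition the flow of laws is a contraction \cite{Wang}. Otherwise one usually freezes the measure variable at $\nu$ and applies the theorem of Schauder or Kakutani to the map which sends $\nu$ to the IPMs of the frozen equation. This is the method of \cite{BSY} for functional equations, of \cite{BRS,Zhang} for diffusions, of \cite{BW} for equations with jumps, of \cite{HWX} for singular coefficients and, with flows of measures in place of $\nu$, of \cite{FQZ}. It needs a convex set which the frozen map preserves, and so it needs a Lyapunov inequality in which confinement dominates interaction, at least at one moment level \cite{HWX}.

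Some works deal with the nonlinear flow itself. In kinetic theory, Schauder's theorem is applied when a compact convex set is invariant at all times \cite{EMR}. In \cite{HSS}, measure dependent Lyapunov conditions yield an invariant measure on the \emph{space of laws}; such a measure may be carried by a periodic orbit and need not come from an IPM. In \cite{SSLW}, an attractor in the space of laws is built for an SPDE, and an IPM is obtained under further conditions which reduce the attractor to a point. In contrast, our main theorem assumes no invariant convex set, no Lyapunov function and nothing about the long time behavior of the frozen equations.

We use the set-up of \cite{BSY}. Fix $r_0>0$ and let $\C=C([-r_0,0];\R^d)$, with the uniform norm $\|\cdot\|_\infty$. The segments of a path are $X_t(\theta)=X(t+\theta)$, $\theta\in[-r_0,0]$. Let $\PP_q(\C)$ be the space of probability measures with
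$|\mu|_q:=\mu(\|\cdot\|_\infty^q)^{1/q}<\infty$, equipped with the Wasserstein distance $\W_q$. For a $\C$-valued random variable $Z$ with law $\L_Z$, put $\|Z\|_q=|\L_Z|_q$. For a fixed $p\ge2$, consider
\begin{equation}\label{E1}
\d X(t)=b(X_t,\L_{X_t})\,\d t+\sigma(X_t,\L_{X_t})\,\d W(t),\qquad \L_{X_0}=\mu\in\PP_p(\C),
\end{equation}
where $W$ is an $m$-dimensional Brownian motion. The first two hypotheses are the well-posedness conditions of \cite{BSY}.
\begin{enumerate}
\item[$({\bf H_1})$] The maps $b:\C\times\PP_p(\C)\to\R^d$ and $\sigma:\C\times\PP_p(\C)\to\R^d\otimes\R^m$ are continuous and send bounded sets to bounded sets.
\item[$({\bf H_2})$] For some $K>0$ and all $\xi,\eta\in\C$, $\mu,\nu\in\PP_p(\C)$,
\begin{multline*}
2\langle\xi(0)-\eta(0),b(\xi,\mu)-b(\eta,\nu)\rangle^++\|\sigma(\xi,\mu)-\sigma(\eta,\nu)\|_{\rm HS}^2\\
\le K\big\{\|\xi-\eta\|_\infty^2+\W_p(\mu,\nu)^2\big\}.
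\end{multline*}
\end{enumerate}
To allow terms such as $a(\mu)\xi(0)$, we also consider a weaker condition.
\begin{enumerate}
\item[$({\bf H_2'})$] The inequality in $({\bf H_2})$ holds after $K\|\eta\|_\infty^2(1\wedge\W_p(\mu,\nu))^2$ is added to its right-hand side.
\end{enumerate}
Under $({\bf H_1})$ and $({\bf H_2'})$, equation \eqref{E1} is well posed (Section \ref{sec2}) and $P_t^*\mu:=\L_{X_t}$ is a semigroup. An IPM is a measure $\pi\in\PP_p(\C)$ with $P_t^*\pi=\pi$ for all $t\ge0$. Our boundedness condition is the following.
\begin{enumerate}
\item[$({\bf B}_q)$] There is $R$ such that for every $M$ there is $T$ with
$$\min_{0\le t\le T}\E\|X_t\|_\infty^q\le R\quad\text{whenever}\quad\E\|X_0\|_\infty^q\le M.$$
\end{enumerate}
It is of course enough to verify this with the time average over $[0,T]$ in place of the minimum. Our main result reads as follows.

\begin{thm}\label{main}
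Assume $({\bf H_1})$, and either $({\bf H_2})$ and $q=p$, or $({\bf H_2'})$ and $q>p$. If $({\bf B}_q)$ holds, then \eqref{E1} admits an IPM $\pi\in\PP_q(\C)$.
\end{thm}

There is a local version which involves only a bounded time interval. Call an open ball $B=\{\mu:\W_p(\mu,\nu)<R\}$ a \emph{trapping ball} if there are $R'<R$ and $T>0$ such that
$$\W_p(P_t^*\mu,\nu)\le R',\qquad \mu\in B,\quad T\le t\le2T.$$
Call an IPM $\pi$ \emph{asymptotically stable} if $\W_p(P_t^*\mu,\pi)\to0$ as $t\to\infty$, uniformly for $\mu$ in a neighborhood of $\pi$.

\begin{thm}\label{local}
Assume $({\bf H_1})$ and $({\bf H_2})$, and let $B_0$ be a trapping ball.
\begin{enumerate}
\item[$(a)$] $B_0$ contains an IPM.
\item[$(b)$] If $B_1,\dots,B_k\subset B_0$ are disjoint trapping balls and $k\ge2$, then there is a further IPM in $B_0\setminus(B_1\cup\dots\cup B_k)$.
\item[$(c)$] If every IPM in $B_0$ is asymptotically stable, then there is exactly one.
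\end{enumerate}
\end{thm}

The uniformity in $({\bf B}_p)$ can be traded for a condition on a single equation without law dependence. Let $Y^\xi$ solve $\d Y(t)=b(Y_t,\delta_{\bf0})\,\d t+\sigma(Y_t,\delta_{\bf0})\,\d W(t)$ with $Y_0=\xi$.
\begin{enumerate}
\item[$({\bf D})$] For some $\tau>0$, \ $\limsup_{\|\xi\|_\infty\to\infty}\|Y_\tau^\xi\|_p/\|\xi\|_\infty<1$.
\end{enumerate}

\begin{cor}\label{point}
Assume $({\bf H_1})$, $({\bf H_2})$ and $({\bf D})$. If there is $R$ such that every solution satisfies $\limsup_{t\to\infty}\|X_t\|_p\le R$, then \eqref{E1} admits an IPM.
\end{cor}

All of this rests on a theorem about general nonlinear Markov processes. Let $E$ be a Polish space and let $V:E\to[1,\infty)$ be continuous. Let $\M_M$ be the closed convex set of probability measures on $E$ with $\mu(V)\le M$, always with the \emph{weak} topology. Let $(P_t^*)_{t\ge0}$ be a semigroup on $\bigcup_M\M_M$ of McKean's form $P_t^*\mu=\mu Q_t^\mu$, where the $Q_t^\mu$ are Markov kernels on $E$. We assume the following for every $t>0$.
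\begin{enumerate}
\item[$({\bf A_1})$] For each $M$, the map $P_t^*$ is continuous on $\M_M$, and there is $C$ with $Q_t^\mu V\le CV$ for all $\mu\in\M_M$. Each orbit $s\mapsto P_s^*\mu$ is continuous.
\item[$({\bf A_2})$] There is $j_0\ge1$ such that $\{\mu_0Q_t^{\mu_1}\cdots Q_t^{\mu_{j_0}}:\mu_0,\dots,\mu_{j_0}\in\M_M\}$ is tight for each $M$.
\item[$({\bf A_3})$] For all $j$ and $M$, the map $(\mu_1,\dots,\mu_j)\mapsto V^{-1}Q_t^{\mu_1}\cdots Q_t^{\mu_j}V$ is continuous from $\M_M^j$ to the bounded functions on $E$ with the uniform norm.
\end{enumerate}
These conditions concern bounded time intervals only. A \emph{trap in $\M_M$} is a non-empty, convex, relatively open set $D\subset\M_M$ for which there are $T>0$, $M'<M$ and a closed set $F\subset D\cap\M_{M'}$ with $P_t^*D\subset F$ for $T\le t\le2T$.

\begin{thm}\label{general}
Assume $({\bf A_1})$--$({\bf A_3})$. Let $k=0$ or $k\ge2$, and let $D_0,\dots,D_k$ be traps in $\M_M$ such that $D_1,\dots,D_k$ are disjoint subsets of $D_0$. Then $(P_t^*)_{t\ge0}$ has an IPM in $D_0\setminus(D_1\cup\dots\cup D_k)$.
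\end{thm}

Three natural strengthenings of Theorem \ref{main} are false. One bounded solution is not enough, uniformity cannot simply be dropped, and $({\bf H_2'})$ does not suffice when $q=p$.

\begin{prp}\label{sharp}
Let $p=2$. For each of the following there is an equation without delay which satisfies $({\bf H_1})$, has the stated properties, and has no IPM.
\begin{enumerate}
\item[$(a)$] $({\bf H_2})$ and $({\bf D})$ hold, and some solution has all its moments bounded in time.
\item[$(b)$] $({\bf H_2})$ holds, $d=1$, $b$ is bounded, $\sigma=\sqrt2$, and for some $C$ every solution satisfies
$\sup_t\|X_t\|_2\le C(1+\|X_0\|_2)$ and $\limsup_{t\to\infty}\|X_t\|_2\le C$.
\item[$(c)$] $({\bf H_2'})$ holds, $d=1$, and for some $C$ every solution satisfies
$\|X_t\|_2\le C\e^{-t/2}\|X_0\|_2+C$.
\end{enumerate}
\end{prp}

We do not know whether uniformity is still needed when $q>p$ and $({\bf D})$ fails.

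\begin{rem}
Theorem \ref{main} contains the main theorem of \cite{BSY}. Indeed, under its assumptions the proof of \cite[Lemma 2.2]{BSY}, run with the current law in place of $\nu$ (so that $\kappa_1+\kappa_2$ replaces $\kappa_1$ there), gives $\|X_t\|_p\le C\e^{-ct}\|X_0\|_p+C$. The papers \cite{BW,HWX,Zhang} treat other classes of coefficients, and we do not claim to recover their results.

Condition $({\bf B}_q)$ does not ask the interaction to be weak. Let $A,B:\C\to\R^d$ be bounded linear maps, let $g$ and $\sigma$ be bounded and Lipschitz, and take the drift $AX_t+B\,\E X_t+g(X_t,\L_{X_t})$. Variation of constants for $\E X$ and $X-\E X$ gives $({\bf B}_p)$ whenever $\dot x=Ax_t$ and $\dot x=(A+B)x_t$ are exponentially stable. This covers $-X(t)-\lambda\E X(t)$ for every $\lambda>1$, although the frozen map then multiplies large means by about $-\lambda$ and preserves no large ball.
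\end{rem}

\begin{rem}
Theorem \ref{main} gives a Foster-Lyapunov criterion on the space of laws. Let $U:\PP_q(\C)\to[0,\infty)$ be bounded on bounded sets, and suppose that $U(P_1^*\mu)\le U(\mu)-1$ outside a bounded set. Then $({\bf B}_q)$ holds. No convexity or regularity of $U$ is needed, so measure dependent functionals $U(\mu)=\int v(\xi,\mu)\,\mu(\d\xi)$ as in \cite{HSS} are allowed.
\end{rem}

\begin{rem}
Intermediate equilibria as in Theorem \ref{local}$(b)$ are known for gradient flows, by a mountain pass argument \cite{GS}, and for cooperative equations, by a fixed point index on order intervals \cite{LQYZ}. Here neither structure is needed. Moreover, a trapping ball remains one for all coefficients which satisfy $({\bf H_1})$ and $({\bf H_2})$ and differ from $b,\sigma$ by at most $\delta(1+\|\xi\|_\infty+|\mu|_p)$, if $\delta$ is small. Indeed, by \eqref{basic} below and Gronwall's inequality, the two flows are $O(\delta)$-close on $[0,2T]$. In particular, every small perturbation of this kind has an IPM near a given asymptotically stable one.
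\end{rem}

For deterministic systems, the principle that dissipativity implies an equilibrium comes from the asymptotic fixed point theorems of Browder \cite{Br}, Horn \cite{Horn} and Hale and Lopes \cite{HL}. These require compactness, or contraction of a measure of noncompactness, in a topology in which the absorbed set is open. A $q$-th moment ball has interior points for $\W_q$, but $P_t^*$ is in general not compact for $\W_q$. In the weak topology compactness is available, but the ball has empty interior. We get around this by using McKean's form of the semigroup: once the flow of laws is given, mass is transported by positive linear operators. Removing distant mass after each time step can therefore hardly increase later moments, even though it is not a small perturbation in $\W_q$. The same linearity shows that a trapping ball forces contraction of the tails, which settles the critical case $q=p$.

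The paper is organized as follows. Section \ref{sec2} collects estimates for \eqref{E1} and a topological lemma. Theorem \ref{general} is proved in Section \ref{sec3}, the results for \eqref{E1} are deduced in Section \ref{sec4}, and Section \ref{sec5} contains the counterexamples.

\section{Preliminary Lemmas}\label{sec2}

An \emph{environment} is a c\`adl\`ag map $\nu:[0,\infty)\to\PP_p(\C)$. With it we associate the equation
\begin{equation}\label{E2}
\d X(t)=b(X_t,\nu_t)\,\d t+\sigma(X_t,\nu_t)\,\d W(t).
\end{equation}
Put $\iota=0$ if $({\bf H_2})$ holds and $\iota=1$ otherwise. The first lemma is a variant of \cite[Lemma 2.1]{BSY}.

\begin{lem}\label{est}
Assume $({\bf H_1})$ and $({\bf H_2'})$, and let $q\ge p$. If $\|X_0\|_q<\infty$, then \eqref{E2} has a unique solution. For each $T$ there is $C\ge1$ such that, for solutions $X,X'$ in environments $\nu,\nu'$ and $t\le T$,
\begin{align}
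\E\sup_{s\le t}\|X_s\|_\infty^q&\le C\Big(1+\|X_0\|_q^q+\int_0^t|\nu_s|_p^q\,\d s\Big),\label{growth}\\
\E\sup_{s\le t}\|X_s-X_s'\|_\infty^q&\le C\Big(\|X_0-X_0'\|_q^q+\int_0^t\big(1+\iota\|X_s'\|_q^q\big)\W_p(\nu_s,\nu_s')^q\,\d s\Big).\label{stab}
\end{align}
\end{lem}

\begin{proof}
Suppose that $\d Z=\beta\,\d t+\gamma\,\d W$, where
$$2\langle Z(t),\beta(t)\rangle^++\|\gamma(t)\|_{\rm HS}^2\le K_1\big(\|Z_t\|_\infty^2+g(t)^2\big),$$
and put $Z^*(t)=\sup_{s\le t}\|Z_s\|_\infty$ and $I(t)=\int_0^t(Z^*(s)^q+g(s)^q)\,\d s$. By It\^o's formula and Young's inequality, $|Z(t)|^q\le|Z(0)|^q+CI(t)+N(t)$, where $N$ is a local martingale with $[N]_t\le CZ^*(t)^qI(t)$. After stopping, the Burkholder-Davis-Gundy inequality bounds $\E\sup_{s\le t}N(s)$ by $\frac12\E Z^*(t)^q+C\E I(t)$. Gronwall's inequality gives
\begin{equation}\label{basic}
\E Z^*(t)^q\le C\Big(\|Z_0\|_q^q+\int_0^t\E g(s)^q\,\d s\Big),\qquad t\le T.
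\end{equation}
By $({\bf H_2'})$ with $(\eta,\nu)=({\bf0},\delta_{\bf0})$, this applies to $Z=X$ and $g(s)=1+|\nu_s|_p$. It also applies to $Z=X-X'$ and $g(s)=(1+\iota\|X_s'\|_\infty)\W_p(\nu_s,\nu_s')$. This proves \eqref{growth}, \eqref{stab} and uniqueness.

For constant environments, and hence for step functions, existence follows from \cite[Theorem 2.3]{RS}. Any environment is a uniform limit of step functions on $[0,T]$. The corresponding solutions form a Cauchy sequence by \eqref{growth} and \eqref{stab}, and by $({\bf H_1})$ their limit solves \eqref{E2}.
\end{proof}

Equation \eqref{E1} is now solved by iterating $(\nu_t)\mapsto(\L_{X_t})$, starting from $\nu_t\equiv\mu$. By \eqref{growth} all iterates satisfy $|\nu_t|_p^p\le C(1+|\mu|_p^p)\e^{Ct}$, so \eqref{stab} with $q=p$ gives convergence, and uniqueness among solutions with $\E\sup_{t\le T}\|X_t\|_\infty^p<\infty$. With Gronwall's inequality, the same estimates yield, for $t\le T$ and $q\ge p$,
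\begin{equation}\label{flow}
|P_t^*\mu|_q\le C(1+|\mu|_q),\qquad \W_p(P_t^*\mu,P_t^*\mu')\le C'\,\W_p(\mu,\mu'),
\end{equation}
where $C'$ depends on $T$ and on a bound for $|\mu'|_p$. Let $Q_t^\mu(\xi,\cdot)$ be the law of $X_t$, where $X$ solves \eqref{E2} with $X_0=\xi$ and $\nu_s=P_s^*\mu$. Conditioning on $X_0$ gives $P_t^*\mu=\mu Q_t^\mu$.

\begin{lem}\label{verify}
Assume $({\bf H_1})$ and $({\bf H_2'})$, and let $q>p$. Then $({\bf A_1})$--$({\bf A_3})$ hold with $E=\C$ and $V=1+\|\cdot\|_\infty^q$.
\end{lem}

\begin{proof}
Since $q>p$, the weak topology and the $\W_p$-topology agree on $\M_M$ by uniform integrability. So $({\bf A_1})$ follows from \eqref{flow}, \eqref{growth} and continuity of paths.

By the Markov property, $Q_t^{\mu_1}\cdots Q_t^{\mu_j}$ is the transition kernel of \eqref{E2} over $[0,jt]$ in the environment $\nu_{(i-1)t+s}=P_s^*\mu_i$, $0\le s<t$. For $\mu_i\in\M_M$ these environments are uniformly bounded in $\PP_p(\C)$.

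Take $j_0t\ge r_0$ and $\L_{X_0}\in\M_M$, and stop $X$ when $\|X_s\|_\infty\ge N$. By \eqref{growth}, the probability of stopping before time $j_0t$ tends to $0$ as $N\to\infty$, uniformly in the data. By $({\bf H_1})$, the stopped processes satisfy $\E|X(u)-X(v)|^4\le C_N|u-v|^2$ on $[0,j_0t]$. By Kolmogorov's criterion the laws of $X|_{[0,j_0t]}$ are therefore tight, which gives $({\bf A_2})$.

Finally, let $\mu_i,\mu_i'\in\M_M$ satisfy $\W_p(\mu_i,\mu_i')\le\delta$, and let $X,X'$ start at $\xi$ in the two resulting environments. By \eqref{growth}, \eqref{stab} and \eqref{flow},
$$\|X_{jt}\|_q+\|X_{jt}'\|_q\le C(1+\|\xi\|_\infty),\qquad\|X_{jt}-X_{jt}'\|_q\le C\delta(1+\|\xi\|_\infty).$$
Hence $|\E V(X_{jt})-\E V(X_{jt}')|\le C\delta V(\xi)$, which gives $({\bf A_3})$.
\end{proof}

The next two lemmas show that under $({\bf H_2})$ a trapping ball also controls a moment of order larger than $p$. The passage from $p$ to some $q>p$ is an idea of \cite{BSY}, where it comes from the continuity of explicit constants. Here it has to be extracted from the dynamics.

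\begin{lem}\label{tail}
Assume $({\bf H_1})$ and $({\bf H_2})$. If there is a trapping ball, then $({\bf D})$ holds.
\end{lem}

\begin{proof}
Let $B,\nu,R,R',T$ be as in the definition, and fix $a\in(R',R)$. Given $\xi_n\in\C$ with $\|\xi_n\|_\infty\to\infty$, put
$$\varepsilon_n=(a/\|\xi_n\|_\infty)^p,\qquad\mu_n=(1-\varepsilon_n)\nu+\varepsilon_n\delta_{\xi_n}.$$
Then $\W_p(\mu_n,\nu)\le\varepsilon_n^{1/p}(\|\xi_n\|_\infty+|\nu|_p)\to a$, so $\mu_n\in B$ for large $n$. Let $X^n$ solve \eqref{E2} with $X_0^n=\xi_n$ in the environment $(P_t^*\mu_n)$. Then $P_T^*\mu_n\ge\varepsilon_n\L_{X_T^n}$. By \eqref{flow} and \eqref{stab} with $\iota=0$, we have $\|X_T^n-Y_T^{\xi_n}\|_p\le C$ with $C$ independent of $n$. The function $g_L=(\|\cdot\|_\infty-L)^+$ is $1$-Lipschitz, so
$$\varepsilon_n^{1/p}\big(\|Y_T^{\xi_n}\|_p-C-L\big)\le(P_T^*\mu_n)(g_L^p)^{1/p}\le\nu(g_L^p)^{1/p}+R'.$$
Letting $n\to\infty$ and then $L\to\infty$, we get $\limsup_n\|Y_T^{\xi_n}\|_p/\|\xi_n\|_\infty\le R'/a<1$.
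\end{proof}

\begin{lem}\label{gain}
Assume $({\bf H_1})$, $({\bf H_2})$ and $({\bf D})$. Then there are $q>p$ and $C_0,c>0$ such that every solution of \eqref{E2}, in any environment, satisfies
\begin{equation}\label{decay}
\|X_t\|_q\le C_0\e^{-ct}\|X_0\|_q+C_0\Big(1+\sup_{s\le t}|\nu_s|_p\Big),\qquad t\ge0.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{growth}, $\|Y_\tau^\xi\|_{2p}\le C(1+\|\xi\|_\infty)$. For $\frac1q=\frac{1-\alpha}p+\frac\alpha{2p}$, H\"older's inequality gives $\|Y_\tau^\xi\|_q\le\|Y_\tau^\xi\|_p^{1-\alpha}\|Y_\tau^\xi\|_{2p}^\alpha$. So for small $\alpha>0$, condition $({\bf D})$ provides $\lambda<1$ with $\|Y_\tau^\xi\|_q\le\lambda\|\xi\|_\infty+C$ for all $\xi$. Conditioning on $X_0$ and using \eqref{stab} with $\iota=0$, we obtain
$$\|X_\tau\|_q\le\lambda\|X_0\|_q+C\Big(1+\sup_{s\le\tau}|\nu_s|_p\Big).$$
Now iterate this inequality, and use \eqref{growth} on the last incomplete interval.
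\end{proof}

We turn to the topological ingredient. Let $S$ be a compact convex subset of a Banach space, let $f:S\to S$ be continuous, and let $U\subset S$ be relatively open with no fixed point of $f$ on its relative boundary $\partial U$. The fixed point index ${\rm ind}(f,U)\in\mathbb Z$ has the following properties \cite{GD}. It is invariant under homotopies without fixed points on $\partial U$. It equals $1$ for a constant map with value in $U$. It equals $\sum_i{\rm ind}(f,U_i)$ if all fixed points in $U$ lie in finitely many (possibly no) disjoint open sets $U_i\subset U$. We also use the ``mod $p$ theorem'' of Zabre\u{\i}ko and Krasnosel'ski\u{\i} \cite{ZK} and Steinlein \cite{St}; see also \cite[Section 5]{MN}.

\begin{prp}\label{modp}
Let $\ell$ be a prime. Suppose that $f^\ell$ has no fixed point on $\partial U$ and that $f$ maps $\{x\in U:f^\ell(x)=x\}$ into itself. Then ${\rm ind}(f^\ell,U)\equiv{\rm ind}(f,U)\pmod\ell$.
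\end{prp}

The following consequence is standard in asymptotic fixed point theory.

\begin{lem}\label{top}
Let $U_0,\dots,U_k\subset S$ be non-empty, convex and relatively open, where $U_1,\dots,U_k$ are disjoint subsets of $U_0$ and $k\ne1$. Suppose that, for some $J\ge1$, $f^j(\overline{U_i})\subset U_i$ for all $i$ and $J\le j\le2J$. Then $f$ has a fixed point in $U_0\setminus(U_1\cup\dots\cup U_k)$.
\end{lem}

\begin{proof}
By composition, the inclusions hold for all $j\ge J$. Let $\ell\ge J$ be prime. The linear homotopy from $f^\ell$ to a constant in $U_i$ maps $\overline{U_i}$ into $U_i$, so ${\rm ind}(f^\ell,U_i)=1$. If $x=f^\ell(x)\in U_i$, then $f(x)=f^{\ell+1}(x)\in U_i$. By Proposition \ref{modp}, ${\rm ind}(f,U_i)\equiv1$ modulo every large prime, so ${\rm ind}(f,U_i)=1$. If the assertion failed, additivity would give $1=k$.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{sec3}

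Let $F_i$ be the closed set associated with $D_i$. By the semigroup property and $({\bf A_1})$, there are common constants $T$ and $M'<M$ such that
\begin{equation}\label{trap}
P_t^*\overline{D_i}\subset F_i\subset D_i\cap\M_{M'},\qquad t\ge T,\quad0\le i\le k.
\end{equation}
The set $F_*=F_0\setminus(D_1\cup\dots\cup D_k)$ is closed. In Steps 1--4 we fix $h>0$ and find a fixed point of $\Phi:=P_h^*$ in $F_*$. Write $Q^\mu=Q_h^\mu$, take $j_0$ from $({\bf A_2})$ with $t=h$, and fix an integer $J\ge j_0\vee(T/h)$.

\medskip\noindent{\bf Step 1: Truncated maps.}
Pick $\nu_i\in D_i$ and let $\beta_i$ be the measure $\Phi^J\nu_i\in F_i$ conditioned on $\{V\le N\}$. This conditioning does not increase the mean of $V$, and $\beta_i\to\Phi^J\nu_i$ as $N\to\infty$. So we can fix $N$ such that
\begin{equation}\label{base}
\beta_i\in D_i\cap\M_{M'},\qquad\beta_i\le2\Phi^J\nu_i,\qquad0\le i\le k.
\end{equation}
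By $({\bf A_1})$ there are numbers $M=L_0<L_1<\cdots$ with $\Phi\M_{L_j}\subset\M_{L_{j+1}}$. Put $L=L_{2J+2}$. Let $\theta:\R\to[0,1]$ be continuous, equal to $1$ up to $L_{2J}$ and equal to $0$ from $L_{2J+1}$ on. For integers $n\ge N$, put $\chi_n=1\wedge(2-V/n)^+$ and
$$\Gamma_n\mu=\chi_n\,\mu+\mu(1-\chi_n)\,\beta_0,\qquad f_n(\mu)=\theta(\mu(V))\,\Gamma_n\Phi\mu+\big(1-\theta(\mu(V))\big)\beta_0.$$
The map $\Gamma_n$ moves a mass of at most $\mu(V)/n$ from $\{V>n\}$ to $\{V\le N\}$, so it does not increase the mean of $V$. This gives the following properties.
\begin{enumerate}
\item[(i)] For every $\mu$, $f_n(\mu)\in\M_L$ and $f_n(\mu)\le\mu Q^\mu+\beta_0$.
\item[(ii)] If $\mu\in\M_{L_j}$ with $j\le2J$, then $f_n(\mu)\in\M_{L_{j+1}}$ and
$$\|f_n(\mu)-\Phi\mu\|_{\rm TV}\le2L/n,\qquad f_n(\mu)\le\mu Q^\mu+(L/n)\beta_0.$$
\item[(iii)] $f_n$ takes values in the closed convex set $\mathcal N_n$ of probability measures carried by $\{V\le2n\}$. It is continuous on $\mathcal N_n$, because $\Phi$ and $\mu\mapsto\mu(V)$ are continuous there.
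\end{enumerate}

\noindent{\bf Step 2: A compact set independent of $n$.}
As in the theory of condensing maps, let $S$ be the smallest convex set which contains $\beta_0,\dots,\beta_k$ and is mapped into itself by every $f_n$. By (i), $S\subset\M_L$. By minimality,
\begin{equation}\label{hull}
S={\rm conv}\Big(\{\beta_0,\dots,\beta_k\}\cup\bigcup_{n\ge N}f_n(S)\Big).
\end{equation}
We claim that $S$ is tight. For $j\ge0$, let
$$S^{(j)}=\{\mu Q^{\mu_1}\cdots Q^{\mu_j}:\mu\in S,\ \mu_1,\dots,\mu_j\in\M_L\},$$
and let $G^{(j)}$ be defined in the same way with $\mu\in\{\beta_0,\dots,\beta_k\}$. By \eqref{base}, each element of $G^{(j)}$ is at most twice a measure of the form
$$\nu_iQ^{\nu_i}Q^{\Phi\nu_i}\cdots Q^{\Phi^{J-1}\nu_i}Q^{\mu_1}\cdots Q^{\mu_j}.$$
This product contains at least $j_0$ kernels. Applying $({\bf A_2})$ to the last $j_0$ of them and $({\bf A_1})$ to the others, we see that $G^{(j)}$ is tight.

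The set $S^{(j_0)}$ is tight by $({\bf A_2})$. By \eqref{hull} and (i), each element of $S^{(j)}$ is a convex combination of measures which are dominated by the sum of an element of $S^{(j+1)}$ and an element of $G^{(j)}$. Downward induction on $j$ shows that $S=S^{(0)}$ is tight.

Thus $\overline S$ is compact. The set $S_n=\overline{S\cap\mathcal N_n}\subset\overline S$ is compact and convex, and by (iii) $f_n$ maps it continuously into itself. A countable separating family of bounded continuous functions embeds $S_n$ affinely and homeomorphically into $\ell^2$, so Lemma \ref{top} can be used on $S_n$.

\medskip\noindent{\bf Step 3: The traps survive the truncation.}
Put
$$U_{i,n}=\{\mu\in S_n\cap D_i:\mu(V)<M\}.$$
This set is convex and contains $\beta_i$. It is relatively open in $S_n$, since $\mu\mapsto\mu(V)$ is continuous on $S_n$. We claim that, for all large $n$,
\begin{equation}\label{claim}
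f_n^j(\overline{U_{i,n}})\subset U_{i,n},\qquad J\le j\le2J,\quad0\le i\le k.
\end{equation}
Otherwise there are $i$, $j$ and, along a subsequence, $\mu_n\in\overline{U_{i,n}}$ with $f_n^j(\mu_n)\notin U_{i,n}$. Since $\mu_n\in\overline S\cap\overline{D_i}$, we may assume that $\mu_n\to\mu\in\overline{D_i}$. Write $\rho_n^r=f_n^r(\mu_n)$. By (ii), $({\bf A_1})$ and induction on $r\le j$, both $\rho_n^r$ and $\Phi^r\mu_n$ lie in $\M_{L_r}$ and converge to $\Phi^r\mu$. Hence, by $({\bf A_3})$, there are $\varepsilon_n\to0$ such that
$$Q^{\rho_n^0}\cdots Q^{\rho_n^{j-1}}V\le Q^{\mu_n}Q^{\Phi\mu_n}\cdots Q^{\Phi^{j-1}\mu_n}V+\varepsilon_nV\quad\text{on }E.$$
We now iterate the last inequality in (ii), using $({\bf A_1})$ for the terms containing $\beta_0$. Together with \eqref{trap}, this gives
\begin{align*}
\rho_n^j(V)&\le\mu_n\big(Q^{\rho_n^0}\cdots Q^{\rho_n^{j-1}}V\big)+C/n\\
&\le(\Phi^j\mu_n)(V)+\varepsilon_nM+C/n\le M'+\varepsilon_nM+C/n.
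\end{align*}
So $\rho_n^j(V)<M$ for large $n$. Moreover $\rho_n^j\to\Phi^j\mu\in F_i\subset D_i$, and $D_i$ is relatively open in $\M_M$. Hence $\rho_n^j\in U_{i,n}$ for large $n$, a contradiction.

\medskip\noindent{\bf Step 4: A fixed point of $\Phi$.}
By \eqref{claim} and Lemma \ref{top}, for large $n$ there is $\pi_n=f_n(\pi_n)$ in $U_{0,n}\setminus\bigcup_{i\ge1}U_{i,n}$. As $\pi_n(V)<M$, the measure $\pi_n$ lies in none of $D_1,\dots,D_k$. A subsequence therefore converges to some $\pi^h$ in the compact set $(\overline S\cap\overline{D_0})\setminus\bigcup_{i\ge1}D_i$. By (ii) and $({\bf A_1})$, $\Phi\pi^h=\pi^h$. Then $\pi^h=\Phi^J\pi^h\in F_0$, so $\pi^h\in F_*$.

\medskip\noindent{\bf Step 5: The limit $h\to0$.}
Let $h=2^{-r}$ with $r\in\mathbb N$. Each $\pi^h$ is fixed by $P_1^*$, so these measures are tight by $({\bf A_2})$ with $t=1$. Let $\pi\in F_*$ be a limit point as $r\to\infty$. If $t$ is dyadic, then $P_t^*\pi^h=\pi^h$ for large $r$, and hence $P_t^*\pi=\pi$. Since the orbit of $\pi$ is continuous, this holds for all $t\ge0$. \qed

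\section{Proofs of Theorems \ref{main} and \ref{local}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{local}]
By Lemmas \ref{tail} and \ref{gain}, estimate \eqref{decay} holds for some $q>p$. Let $V=1+\|\cdot\|_\infty^q$, so that Lemma \ref{verify} applies. Let $k=0$ in case $(a)$, and let $B_i'\subset B_i$ be the smaller closed ball from the definition of a trapping ball. By the semigroup property, $P_t^*B_i\subset B_i'$ for all large $t$. Together with \eqref{flow}, this shows that $\bigcup_{t\ge0}P_t^*B_0$ is bounded in $\PP_p(\C)$. So \eqref{decay} gives
$$|P_t^*\mu|_q\le C_0\e^{-ct}|\mu|_q+C_1,\qquad\mu\in B_0\cap\PP_q(\C),\quad t\ge0.$$
Put $M'=1+(1+C_1)^q$. Since $\PP_q(\C)$ is dense in $\PP_p(\C)$, there is $M>M'$ such that all the sets $D_i=B_i\cap\M_M$ are non-empty. They are convex because $\W_p(\cdot,\nu)^p$ is convex. They are relatively open, and the sets $F_i=B_i'\cap\M_{M'}$ are closed, because $\W_p$ metrizes the weak topology of $\M_M$. For all large $t$ we have $P_t^*D_i\subset F_i$. Thus the $D_i$ are traps in $\M_M$, and Theorem \ref{general} gives $(a)$ and $(b)$.

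To prove $(c)$, let $\mathcal I$ be the set of IPMs in $B_0$. It lies in $B_0'$ and is closed by \eqref{flow}. For $\pi\in\mathcal I$ we argue as in \cite[Lemma 2.3]{BSY}. Invariance, Jensen's inequality and \eqref{decay} in the constant environment $\pi$ give
$$\pi\big(N\wedge\|\cdot\|_\infty^q\big)\le\int_\C N\wedge\big(C_0\e^{-ct}\|\xi\|_\infty+C_1\big)^q\,\pi(\d\xi).$$
Letting $t\to\infty$ and then $N\to\infty$, we get $|\pi|_q\le C_1$. By $({\bf A_2})$, the set $\mathcal I$ is tight, and hence compact in $\PP_p(\C)$. Asymptotically stable IPMs are isolated, so $\mathcal I=\{\pi_1,\dots,\pi_k\}$ is finite. Small balls around the $\pi_i$ are disjoint trapping balls in $B_0$, and $(a)$ and $(b)$ force $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T(M)$ be the time given by $({\bf B}_q)$. By \eqref{flow}, a solution with $q$-th moment at most $R$ at time $s$ has $q$-th moment at most some $M_1$ at time $s+1$, and at most some $R_1$ throughout $[s,s+1+T(M_1)]$. These constants do not depend on the solution or on $s$. By $({\bf B}_q)$, the moment is again at most $R$ at some time in $[s+1,s+1+T(M_1)]$. By induction, for every $M$,
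$$\E\|X_t\|_\infty^q\le R_1\quad\text{for all }t\ge T(M),\text{ whenever }\E\|X_0\|_\infty^q\le M.$$
If $q=p$, then the ball of radius $(R_1+1)^{1/p}$ around $\delta_{\bf0}$ is a trapping ball, and Theorem \ref{local} applies. If $q>p$, let $V=1+\|\cdot\|_\infty^q$. Then $\M_{R_1+2}$ is a trap in itself, with $F=\M_{R_1+1}$, and we conclude by Lemma \ref{verify} and Theorem \ref{general}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{point}]
We verify $({\bf B}_q)$ for the exponent $q>p$ of Lemma \ref{gain}, by an argument in the spirit of Massatt's work on dissipativity in two spaces \cite{Ma}. Fix $M$ and take $j_0$ from $({\bf A_2})$ with $t=1$. The closure $\mathcal K$ of $P_{j_0}^*\M_M$ in $\PP_p(\C)$ is tight and bounded in $\PP_q(\C)$, so it is compact in $\PP_p(\C)$.

For $\mu\in\mathcal K$, choose $s$ with $|P_t^*\mu|_p\le R+1$ for all $t\ge s$. Then choose $u$ with $C_0\e^{-cu}\sup_{\mu'\in\mathcal K}|P_s^*\mu'|_q\le1$. By \eqref{flow}, all $\mu'\in\mathcal K$ close to $\mu$ satisfy $|P_t^*\mu'|_p\le R+2$ on $[s,s+u]$. For these, \eqref{decay} gives
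$$|P_{s+u}^*\mu'|_q\le1+C_0(R+3).$$
Finitely many such neighborhoods cover $\mathcal K$, and the last bound does not depend on $M$. So $({\bf B}_q)$ holds, and Theorem \ref{main} applies.
\end{proof}

\section{Proof of Proposition \ref{sharp}}\label{sec5}

For an equation without delay, \eqref{flow} gives $\|X_t\|_2^2\le C(1+\E|X(t-r_0)|^2)$ for $t\ge r_0$. So it suffices to bound $v(t)=\E|X(t)|^2$. In $(b)$ and $(c)$ we use the classical fact that a stationary law of a non-degenerate, non-explosive diffusion on $\R$ is a multiple of its speed measure, whose density is $\sigma(x)^{-2}\exp\int_0^x2b/\sigma^2$.

\medskip\noindent$(a)$ Let $d=m=3$, let $G(x)=(-x_2,\,x_1,\,(1-x_1^2-x_2^2)^+)$, and consider
$$\d X(t)=\big(G(\E X(t))+\E X(t)-X(t)\big)\,\d t+\d W(t).$$
The field $G$ is Lipschitz and $Y^\xi$ is an Ornstein-Uhlenbeck process, so $({\bf H_2})$ and $({\bf D})$ hold. The mean solves $\dot x=G(x)$ and $G$ has no zero, so there is no IPM. The solution starting at $(1,0,0)$ is the sum of $(\cos t,\sin t,0)$ and a centered Ornstein-Uhlenbeck process, so all its moments are bounded.

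\medskip\noindent$(b)$ For $s\in[-1,1]$, put
$$b_s(x)=-\frac{4(1-|s|)x}{1+x^2}-2s\tanh x,\qquad g_s(x)=(1+x^2)^{-2(1-|s|)}(\cosh x)^{-2s}.$$
Up to a constant, $g_s$ is the speed density for the drift $b_s$ and $\sigma=\sqrt2$. It is not integrable for $s<0$. For $s\in[0,1]$ it lies between $g_0\wedge g_1$ and $g_0\vee g_1$, so after normalization its second moment is at most
$c:=\int x^2(g_0\vee g_1)\,\d x\big/\int(g_0\wedge g_1)\,\d x<\infty$. Consider
$$\d X(t)=b_{s(v(t))}(X(t))\,\d t+\sqrt2\,\d W(t),\qquad s(v)=(-1)\vee\big((v-c-1)\wedge1\big).$$
Since $s(v)$ is a Lipschitz function of $\sqrt v$, condition $({\bf H_2})$ holds. An IPM with second moment $v$ would need $s(v)\ge0$. This means $v\ge c+1$, but it also implies $v\le c$. So there is no IPM.

On a time interval $[t_0,t_1)$ on which $v\ge c+2$, the process solves $\d X=-2\tanh X\,\d t+\sqrt2\,\d W$. Let $Z$ be a stationary solution of this equation from time $t_0$ on, driven by the same noise. Then $\E Z(t)^2\le c$ and $|X-Z|$ is non-increasing, so
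$$\sqrt{v(t)}\le\sqrt{v(t_0)}+2\sqrt c,\qquad t_0\le t<t_1.$$
Suppose that $t_1=\infty$. Almost surely $Z$ spends infinite time in $[-1,1]$. At such times $|X-Z|$ decreases at a rate bounded away from zero, as long as $|X-Z|\ge\delta>0$. Hence $X-Z\to0$ almost surely and in $L^2$, which contradicts $v\ge c+2$. So every solution reaches $\{v<c+2\}$, and afterwards $\sqrt v\le\sqrt{c+2}+2\sqrt c$. Both stated bounds follow.

\medskip\noindent$(c)$ We modify the example in \cite[Remark 1.6]{BSY}. Let $w(x)=1+\log(1+x^2)$. For $a\in[-1,0]$, the drift $(a-2/w(x))x$ and $\sigma(x)=\sqrt{1+x^2}$ have the speed density
$$g_a(x)=(1+x^2)^{a-1}w(x)^{-2}.$$
Its second moment is finite exactly when $a\le-1/2$. In that case, after normalization, it is at most $c:=\int x^2g_{-1/2}\,\d x\big/\int g_{-1}\,\d x<\infty$. Put $a(v)=-\big(1\wedge(v-c)^+\big)$ and consider
$$\d X(t)=\Big(a(v(t))-\frac2{w(X(t))}\Big)X(t)\,\d t+\sqrt{1+X(t)^2}\,\d W(t).$$
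Here $x/w(x)$ is Lipschitz and $a(v)$ is a bounded Lipschitz function of $\sqrt v$, so $({\bf H_2'})$ holds. An IPM with second moment $v$ would need $a(v)\le-1/2$. This means $v>c$, but it also implies $v\le c$. So there is no IPM. On the other hand, $1+a(v)$ vanishes for $v\ge c+1$, so It\^o's formula gives
$$v'\le(2a(v)+1)v+1=-v+2(1+a(v))v+1\le-v+2c+3.$$
Hence $v(t)\le\e^{-t}v(0)+2c+3$, which completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{BSY} J. Bao, M. Scheutzow, C. Yuan, Existence of invariant probability measures for functional McKean-Vlasov SDEs, \emph{Electron. J. Probab.} 27 (2022); numbering as in arXiv:2107.13881.
\bibitem{BW} J. Bao, J. Wang, Stationary distributions of McKean-Vlasov SDEs with jumps: existence, uniqueness, and multiplicity, arXiv:2504.15898.
\bibitem{BRS} V. I. Bogachev, M. R\"ockner, S. V. Shaposhnikov, Convergence in variation of solutions of nonlinear Fokker-Planck-Kolmogorov equations to stationary measures, \emph{J. Funct. Anal.} 276 (2019).
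\bibitem{Br} F. E. Browder, On a generalization of the Schauder fixed point theorem, \emph{Duke Math. J.} 26 (1959), 291--303.
\bibitem{EMR} M. Escobedo, S. Mischler, M. Rodriguez Ricard, On self-similarity and stationary problem for fragmentation and coagulation models, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005), 99--125.
\bibitem{ESV} A. Es-Sarhir, M. Scheutzow, O. van Gaans, Invariant measures for stochastic functional differential equations with superlinear drift term, \emph{Differential Integral Equations} 23 (2010), 189--200.
\bibitem{FQZ} C. Feng, B. Qu, H. Zhao, Entrance measures and dynamics for time-inhomogeneous McKean-Vlasov stochastic differential equations, arXiv:2604.19187.
\bibitem{GD} A. Granas, J. Dugundji, \emph{Fixed Point Theory}, Springer, 2003.
\bibitem{GS} R. S. Gvalani, A. Schlichting, Barriers of the McKean-Vlasov energy via a mountain pass theorem in the space of probability measures, \emph{J. Funct. Anal.} 279 (2020), 108720.
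\bibitem{HL} J. K. Hale, O. Lopes, Fixed point theorems and dissipative processes, \emph{J. Differential Equations} 13 (1973), 391--402.
\bibitem{HSS} W. Hammersley, D. \v{S}i\v{s}ka, L. Szpruch, McKean-Vlasov SDEs under measure dependent Lyapunov conditions, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 57 (2021), 1032--1057.
\bibitem{Horn} W. A. Horn, Some fixed point theorems for compact maps and flows in Banach spaces, \emph{Trans. Amer. Math. Soc.} 149 (1970), 391--404.
\bibitem{HWX} S. Hua, T. Wang, L. Xie, Long-time behavior of McKean-Vlasov stochastic systems with singular coefficients, arXiv:2609.27267.
\bibitem{LQYZ} C. Liu, B. Qu, J. Yao, Y. Zhi, Connecting orbits in cooperative McKean-Vlasov SDEs, arXiv:2407.18853.
\bibitem{MN} J. Mallet-Paret, R. D. Nussbaum, Asymptotic fixed point theory and the beer barrel theorem, \emph{J. Fixed Point Theory Appl.} 4 (2008), 203--245.
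\bibitem{Ma} P. Massatt, Stability and fixed points of point-dissipative systems, \emph{J. Differential Equations} 40 (1981), 217--231.
\bibitem{RS} M.-K. von Renesse, M. Scheutzow, Existence and uniqueness of solutions of stochastic functional differential equations, \emph{Random Oper. Stoch. Equ.} 18 (2010), 267--284.
\bibitem{SSLW} L. Shi, J. Shen, K. Lu, B. Wang, Invariant measures, periodic measures and pullback measure attractors of McKean-Vlasov stochastic reaction-diffusion equations on unbounded domains, arXiv:2409.17548.
\bibitem{St} H. Steinlein, Ein Satz \"uber den Leray-Schauderschen Abbildungsgrad, \emph{Math. Z.} 126 (1972), 176--208.
\bibitem{Wang} F.-Y. Wang, Distribution dependent SDEs for Landau type equations, \emph{Stochastic Process. Appl.} 128 (2018), 595--621.
\bibitem{ZK} P. P. Zabre\u{\i}ko, M. A. Krasnosel'ski\u{\i}, Iterations of operators and fixed points, \emph{Dokl. Akad. Nauk SSSR} 196 (1971), 1006--1009.
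\bibitem{Zhang} S.-Q. Zhang, Existence and non-uniqueness of stationary distributions for distribution dependent SDEs, \emph{Electron. J. Probab.} 28 (2023).
\end{thebibliography}
\end{document}
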